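\documentclass[twoside,a4paper,reqno,11pt]{amsart}
\usepackage[top=28mm,right=30mm,bottom=28mm,left=30mm]{geometry}
\usepackage{amsfonts,amsmath,amssymb,array,hyperref}

\newcommand{\normeq}{\trianglelefteq}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\GammaL}{\mathrm{\Gamma L}}
\newcommand{\PGammaL}{\mathrm{P\Gamma L}}
\newcommand{\Ma}{\mathrm{M}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbF}{\mathbb{F}}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
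\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{hypo}[thm]{Hypothesis}

\begin{document}

\title[A reduction theorem for groups of rank three]{A short proof of the reduction theorem for imprimitive groups of rank three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite imprimitive permutation group of rank $3$ whose block stabilisers induce affine groups on the blocks. Huang, Li and Zhu have shown that $G$ belongs to one of four classes. Their argument involves Guralnick's theorem on subgroups of prime-power index and several machine computations. We give a short proof which needs neither. It uses the list of finite $2$-transitive groups, standard facts on covering groups, and the smallest character degrees of three double covers. As a by-product, we obtain a computer-free proof of their theorem on semiprimitive groups of rank $3$.
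\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

A transitive group $G\leqs\Sym(\Omega)$ on a finite set $\Omega$ has \textit{rank $3$} if a point stabiliser has exactly three orbits. The foundations of the subject were laid by Higman \cite{Hig}, and the primitive examples are known through work of Bannai \cite{Ban}, Kantor and Liebler \cite{KaL}, Liebeck \cite{Lie}, and Liebeck and Saxl \cite{LS}, among others. Beyond these, Devillers et al.\ \cite{DGLPP} found the quasiprimitive examples. Baykalov, Devillers and Praeger \cite{BDP} found those which are \textit{innately transitive}, meaning that some minimal normal subgroup is transitive.

An imprimitive group $G$ of rank $3$ preserves just one non-trivial block system $\calB$, and the group $G_B^B$ induced on a block $B$ is $2$-transitive. The case where $G_B^B$ is almost simple was settled in \cite{DGLPP}. For the other case, where $G_B^B$ is affine, Huang, Li and Zhu \cite{HLZ} established a reduction theorem, and our purpose is to give a short proof of it.

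Its statement refers to groups which appear in a companion result, \cite[Theorem 1]{HLZ}, so we begin there. A transitive group is \textit{semiprimitive} if its intransitive normal subgroups are all semiregular. A group $N$ of prime-power order is \textit{special} if it is elementary abelian, or if $N'$, $Z(N)$ and $\Phi(N)$ coincide and are elementary abelian. For primes $p$ and $r$, to say that $r$ is a \textit{primitive prime divisor} of $p^{r-1}-1$ is to say that $p$ has order $r-1$ modulo $r$.

\begin{theorem}[Huang, Li and Zhu]\label{thm:semi}
Suppose that $G\leqs\Sym(\Omega)$ is a finite semiprimitive group of rank $3$ which is not innately transitive, and let $H$ be a point stabiliser. Then $G$ is permutation isomorphic to a group of one of the following types.
\begin{itemize}
\item[{\rm (a)}] $(G,H)$ is $(3.S_6,S_5)$ or $(2.\Ma_{12},\Ma_{11})$.
\item[{\rm (b)}] $G$ acts on the $C$-orbits of non-zero vectors of $\bbF_q^d$, where $C$ has index $r$ in $Z(\GL_d(q))$, and
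\[
r.\PSL_d(q)\cong\SL_d(q)C/C\leqs G\leqs\GammaL_d(q)/C\cong r.\PGammaL_d(q).
\]
Here $q$ is a power of a prime $p$, $r$ is a primitive prime divisor of $p^{r-1}-1$, and $(d,q)\ne(2,3)$.
\item[{\rm (c)}] Some special group of prime-power order is a regular normal subgroup of $G$.
\end{itemize}
\end{theorem}

The main result of \cite{HLZ} is the following.

\begin{theorem}[Huang, Li and Zhu]\label{thm:reduction}
Suppose that $G\leqs\Sym(\Omega)$ is a finite transitive group of rank $3$ preserving a non-trivial block system $\calB$, and let $K$ be the kernel of $G$ on $\calB$. Let $B\ne B'$ be blocks. If $G_B^B$ is affine, then at least one of the following is true.
\begin{itemize}
\item[{\rm (A)}] $G$ is innately transitive, or is permutation isomorphic to a group of type {\rm (a)} or {\rm (b)} above.
\item[{\rm (B)}] $G$ has a regular normal subgroup $N$, so that $G\leqs N{:}\Aut(N)$, and $\Aut(N)$ has at most $3$ orbits on $N$.
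\item[{\rm (C)}] $K_{(B)}$ acts transitively on $B'$.
\item[{\rm (D)}] $K_{(B)}$ is non-trivial and intransitive on $B'$, and some elementary abelian normal subgroup of $G$ is self-centralising.
\end{itemize}
\end{theorem}

These theorems are the starting point of later classification results \cite{LLYZ,LYZ}, and the only earlier proofs we know of are the original ones. From \cite[Proposition 3.1]{HLZ} we retain the plan of studying the group $L$ of elements of $K$ that act on every block as translations, together with its centraliser. The difficulty lies in the case $K\ne1=K_{(B)}$, where we make the following simplifications.

First, the lengths of the orbits of a normal subgroup of a point stabiliser show that any abelian minimal normal subgroup of $G/L$ leads to (B). If there is none and $C_G(L)=L$, we obtain a $2$-transitive action of a linear group whose point stabiliser is still transitive on non-zero vectors. One short lemma then gives a contradiction. This replaces the use of Guralnick's theorem \cite{Gur} and {\sc Magma} in \cite[Lemmas 2.14 and 3.4]{HLZ}.

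Second, if $L$ is the centre of a transitive quasisimple normal subgroup, then a determinant shows that the prime dividing $|L|$ also divides $|\calB|$. This removes all non-cyclic centres and all exceptional covers of linear groups at once, so the computer search in \cite[Lemma 5.2]{HLZ} is no longer needed. The unitary groups are excluded by counting self-paired orbitals. The determinant argument is a form of the classical transfer argument. Monomial representations of covers of $2$-transitive groups have also been used by Iverson and Mixon \cite{IM} to classify doubly transitive lines.

Theorem \ref{thm:reduction} is proved in Section \ref{s:reduction}, subject to one proposition which is proved in Section \ref{s:quasi}. The proof does not use Theorem \ref{thm:semi}, which we deduce afterwards in Section \ref{s:semi}. As in \cite{HLZ}, the classification of finite simple groups enters through the list of $2$-transitive groups.

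\subsection*{Notation}
If $G$ acts on a set containing $\Sigma$, then $G_\Sigma$ is the setwise stabiliser of $\Sigma$, $G_{(\Sigma)}$ is its pointwise stabiliser, and $G_\Sigma^\Sigma$ is the group induced on $\Sigma$. Several subscripts denote an intersection of stabilisers. We write $V^\#$ for the set of non-identity elements of a group $V$, and $M(T)$ for the Schur multiplier of $T$.

\section{Preliminaries}\label{s:pre}

\subsection{Imprimitive groups of rank $3$}

We start with two observations that go back to Higman \cite{Hig}.

\begin{lem}\label{l:basic}
Let $G\leqs\Sym(\Omega)$ have rank $3$ and a non-trivial block system $\calB$, and let $\beta\in B\in\calB$.
\begin{itemize}
\item[{\rm (i)}] The orbits of $G_\beta$ are $\{\beta\}$, $B\setminus\{\beta\}$ and $\Omega\setminus B$. Hence $G_B^B$ and $G^\calB$ are $2$-transitive, and $G$ is transitive on the ordered pairs of points from different blocks.
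\item[{\rm (ii)}] The orbits of a non-trivial intransitive normal subgroup of $G$ are the members of $\calB$.
\end{itemize}
\end{lem}

\begin{proof}
The three sets in (i) are non-empty and $G_\beta$-invariant, so they are the orbits. The orbit of $\beta$ under a normal subgroup is a union of some of them, and its size divides $|\Omega|$. This rules out $\{\beta\}\cup(\Omega\setminus B)$ and gives (ii).
\end{proof}

\begin{hypo}\label{hypo}
The group $G\leqs\Sym(\Omega)$ has rank $3$ and a non-trivial block system $\calB$ of size $n$, with kernel $K\ne1$. We fix distinct blocks $B,B'$ and points $\beta\in B$, $\beta'\in B'$. The group $G_B^B$ is affine, so $m=|B|$ is a power of a prime $r$. We let $L$ be the group of all elements of $K$ that induce a translation on every block.
\end{hypo}

\begin{lem}\label{l:L}
Under Hypothesis \ref{hypo}, the following hold.
\begin{itemize}
\item[{\rm (i)}] $L$ is an elementary abelian normal $r$-subgroup of $G$, it is transitive on each block, and $C_K(L)=L$.
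\item[{\rm (ii)}] If $K_{(B)}\ne1$, then $C_G(L)=L$.
\item[{\rm (iii)}] If $K_{(B)}=1$, then $L$ is regular on each block. For each $\omega\in\Omega$, the action of $G_\omega$ on the block containing $\omega$ is then equivalent to its action on $L$ by conjugation. In particular, $G_\omega$ is transitive on $L^\#$.
\end{itemize}
\end{lem}

\begin{proof}
By its definition, $L$ is an elementary abelian normal $r$-subgroup. Let $A\leqs K$ be a minimal normal subgroup of $G$. Then $1\ne A^B\normeq G_B^B$, so the translation group of $B$ is a normal subgroup of $A^B$. As $A$ is a direct product of isomorphic simple groups, $A$ must be abelian. The translation group is self-centralising in $\Sym(B)$, so it equals $A^B$. The same applies to every block. Hence $A\leqs L$ and $C_K(L)=L$, proving (i).

If $C_G(L)\ne L$, then $C_G(L)\not\leqs K$, so $C_G(L)$ is transitive by Lemma \ref{l:basic}(ii). Thus $L$ is semiregular, and the normal subgroups $L$ and $K_{(B)}$ of $K$ meet trivially. It follows that $K_{(B)}\leqs C_K(L)=L$, whence $K_{(B)}=1$. This proves (ii). For (iii), use the bijection $x\mapsto\omega^x$ from $L$ to the block containing $\omega$.
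\end{proof}

\subsection{$2$-transitive groups}

By Burnside's theorem, a finite $2$-transitive group has a unique minimal normal subgroup, which is elementary abelian or non-abelian simple. For the following list see \cite[Section 7.4]{Cam}; for the multipliers, and the isomorphisms between simple groups, see \cite[Section 5.1]{KlL}.

\begin{thm}\label{t:as}
If $X$ is a $2$-transitive group of degree $n$ with non-abelian socle $T$, then $(T,n)$ appears in Table \ref{tab}, and $X$ satisfies the conditions given there.
\end{thm}

\begin{table}[ht]
\[
\begin{array}{llll}\hline
T&n&M(T)&\text{Conditions}\\ \hline
A_n,\ n\geqs5&n&\bbZ_2\ (\bbZ_6\text{ if }n=6,7)&\\
\PSL_d(q),\ q=p^f&(q^d-1)/(q-1)&\bbZ_{(d,q-1)}\times(\text{a $p$-group})&X\leqs\PGammaL_d(q)\\
\PSU_3(q),\ q\geqs3&q^3+1&\bbZ_{(3,q+1)}&\\
{}^2B_2(q),\ q=2^{2e+1}\geqs8&q^2+1&1\ (\bbZ_2^2\text{ if }q=8)&\\
{}^2G_2(q),\ q=3^{2e+1}\geqs27&q^3+1&1&\\
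\Sp_{2d}(2),\ d\geqs3&2^{2d-1}\pm2^{d-1}&1\ (\bbZ_2\text{ if }d=3)&X=T\\
\PSL_2(8)&28&1&\\
\PSL_2(11)&11&\bbZ_2&\\
A_7&15&\bbZ_6&X=T\\
\Ma_{11}&11\text{ or }12&1&\\
\Ma_{12}&12&\bbZ_2&X=T\\
\Ma_{22}&22&\bbZ_{12}&\\
\Ma_{23},\ \Ma_{24},\ \mathrm{Co}_3&23,\ 24,\ 276&1&\\
\HS&176&\bbZ_2&\\ \hline
\end{array}
\]
\caption{Non-abelian socles of $2$-transitive groups}\label{tab}
\end{table}

Let $V$ be a finite vector space over $\bbF_r$. A subgroup of $\GL(V)$ is a \textit{transitive linear group} if it is transitive on $V^\#$. These groups were determined by Huppert and Hering; see \cite[Appendix 1]{Lie}.

\begin{thm}\label{t:hering}
A transitive linear group $X\leqs\GL(V)$ satisfies one of the following.
\begin{itemize}
\item[{\rm (i)}] $X\leqs\GammaL_1(|V|)$.
\item[{\rm (ii)}] $|V|=q^a$, $X\leqs\GammaL_a(q)$, and $X$ has a normal subgroup $T$, transitive on $V^\#$, which is one of $\SL_a(q)$ $(a\geqs2)$, $\Sp_a(q)'$ $(a\geqs4)$, $G_2(q)'$ $(a=6$, $q$ even$)$ and $A_7$ $(a=4$, $q=2)$.
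\item[{\rm (iii)}] $|V|\in\{5^2,7^2,11^2,19^2,23^2,29^2,59^2,3^4,3^6\}$, $r^2\nmid|X|$, and $X$ has a normal subgroup $Q_8$, $2^{1+4}_-$, $\SL_2(5)$ or $\SL_2(13)$.
\end{itemize}
\end{thm}

\begin{cor}\label{c:hering}
If a transitive linear group $X$ has no non-trivial abelian normal subgroup, then case {\rm (ii)} holds, and $T$ is simple and is the unique minimal normal subgroup of $X$.
\end{cor}

\begin{proof}
Every non-trivial normal subgroup of $X$ is insoluble and has trivial centre. So (ii) holds and $T$ is simple. By Schur's lemma $C_X(T)$ is cyclic, and hence trivial.
\end{proof}

The next lemma compares the two lists, in the manner of \cite[Lemma 3.3]{HLZ}.

\begin{lem}\label{l:both}
Let $X\leqs\GL(V)$ have no non-trivial abelian normal subgroup. Suppose that $X$ has a faithful $2$-transitive action of degree $k$ whose point stabiliser $Y$ is transitive on $V^\#$. Then
\begin{itemize}
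\item[{\rm (i)}] $|V|$ does not divide the order of a two-point stabiliser; and
\item[{\rm (ii)}] if $k=|V|$, then $X=\GL(V)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $T$ be as in Corollary \ref{c:hering}. Since $Y$ is irreducible, $O_r(Y)=1$, so $Y\cap T$ is not a parabolic subgroup in characteristic $r$. Nor is $Y$ an orthogonal subgroup of $X=\Sp_a(2)$ with $a\geqs6$, as such a subgroup has two orbits on $V^\#$. By Theorem \ref{t:as}, and allowing for the exceptional isomorphisms, only the following actions remain.
\[
\begin{array}{c|ccccc|cccc}
T&\SL_2(4)&\SL_2(8)&\Sp_4(2)'&A_7&G_2(2)'&\SL_3(2)&\Sp_4(2)'&A_7&\SL_4(2)\\ \hline
|V|&16&64&16&16&64&8&16&16&16\\
k&6&28&10&15&28&8&6&7&8
\end{array}
\]
Now $|V|-1$ divides $|Y|$, which divides $|\Aut(T)|/k$. In the first five columns the last number is $20$, $54$, $144$, $336$, $432$, so these do not occur. In the other four, $X$ is contained in $\GL_3(2)$, $S_6$, $S_7$, $\GL_4(2)$, and the order of a two-point stabiliser divides $3$, $24$, $120$, $360$, respectively. This gives (i). Among these four, $k=|V|$ only for $X=\GL_3(2)$, which gives (ii).
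\end{proof}

\section{The proof of Theorem \ref{thm:reduction}}\label{s:reduction}

Lemma \ref{l:L}(ii) takes care of the groups with $K_{(B)}\ne1$, so we concentrate on those with $K_{(B)}=1$. Here $K$ acts faithfully on every block, and we use Lemma \ref{l:L}(iii) freely.

\begin{lem}\label{l:chief}
Assume Hypothesis \ref{hypo} with $K_{(B)}=1$, and let $N/L$ be a minimal normal subgroup of $G/L$.
\begin{itemize}
\item[{\rm (i)}] If $N\leqs K$, then $N/L$ is non-abelian and $|N_\beta:N_{\beta,\beta'}|$ is a power of $r$ greater than $1$.
\item[{\rm (ii)}] If $N/L$ is abelian, then $N$ is regular on $\Omega$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The group $N_\beta\cong N/L$ is normal in $G_\beta$. So its orbits on $B\setminus\{\beta\}$ have a common length $s$, and its orbits on $\Omega\setminus B$ have a common length $t$. It fixes $B$ and $B'$ and acts faithfully on both, so $s,t>1$, with $s\mid m-1$ and $t\mid m$. Hence $|N/L|$ is not a prime power, and both assertions follow.

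(ii) By (i) we have $N\not\leqs K$, so $N$ is transitive and $N\cap K=L$. The abelian group $N/L$ is faithful and transitive on $\calB$, so it has order $n$. Thus $|N|=mn=|\Omega|$.
\end{proof}

\begin{lem}\label{l:cent}
Assume Hypothesis \ref{hypo} with $K_{(B)}=1$. If $G/L$ has no non-trivial abelian normal subgroup, then $C_G(L)\ne L$.
\end{lem}

\begin{proof}
Otherwise $X=G/L$ is a subgroup of $\GL(L)$, and $G_B/L$ is transitive on $L^\#$. If $K=L$, then $X$ is faithful and $2$-transitive on $\calB$. Since $G_{B,B'}$ is transitive on $B\times B'$, the order of the two-point stabiliser $G_{B,B'}/L$ is divisible by $m=|L|$. This contradicts Lemma \ref{l:both}(i).

So $K>L$. By Corollary \ref{c:hering}, the socle $T=N/L$ of $X$ is simple, is transitive on $L^\#$, and lies in $K/L$. The group $N_\beta\cong T$ acts on $L$ as $T$ does. By Lemma \ref{l:chief}(i), $N_{\beta,\beta'}$ is a proper subgroup of $N_\beta$ of index coprime to $|L^\#|$. It is therefore transitive on $L^\#$, and so also on $B'\setminus\{\beta'\}$. Since $N_\beta$ moves $\beta'$, we see that $N_\beta$ is $2$-transitive on $B'$. As $|B'|=|L|$, Lemma \ref{l:both}(ii) applied to $T$ gives $T=\GL(L)$. But then $G=N\leqs K$, which is absurd.
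\end{proof}

\begin{prop}\label{p:red}
Assume Hypothesis \ref{hypo} with $K_{(B)}=1$. Then one of the following holds.
\begin{itemize}
\item[{\rm (i)}] $G/L$ has an abelian minimal normal subgroup $N/L$, and $N$ is regular.
\item[{\rm (ii)}] $G$ is innately transitive.
\item[{\rm (iii)}] $G$ has a transitive quasisimple normal subgroup $S$ with $Z(S)=L$.
\end{itemize}
\end{prop}

\begin{proof}
Suppose that (i) fails. By Lemmas \ref{l:chief}(ii) and \ref{l:cent}, $G/L$ has a non-abelian minimal normal subgroup $S/L$ with $S\leqs C_G(L)$. Since $C_K(L)=L$, we have $S\cap K=L$. So $S/L\cong S^\calB$ is minimal normal in the $2$-transitive group $G^\calB$, and is therefore simple. Thus $Z(S)=L$ and $S=S'L$, and $S'$ is transitive because $S'\not\leqs K$.

As $G$ is transitive on $L^\#$, either $S'\cap L=1$ or $L\leqs S'$. In the first case $S'$ is simple and (ii) holds. In the second, $S=S'$ and (iii) holds.
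\end{proof}

In the next section we show that the groups in case (iii) are of type (a) or (b); this is Proposition \ref{p:quasi}.

\begin{proof}[Proof of Theorem \ref{thm:reduction} assuming Proposition \ref{p:quasi}]
If $K=1$, then every minimal normal subgroup is transitive by Lemma \ref{l:basic}(ii), and (A) holds. So we may assume Hypothesis \ref{hypo}. If $K_{(B)}\ne1$, then the elementary abelian normal subgroup $L$ is self-centralising by Lemma \ref{l:L}(ii), and (C) or (D) holds.

If $K_{(B)}=1$, we apply Proposition \ref{p:red}. In case (i) we have $G=N{:}G_\beta$, where $G_\beta\leqs\Aut(N)$ has three orbits on $N$, so (B) holds. Cases (ii) and (iii) give (A), the latter by Proposition \ref{p:quasi}.
\end{proof}

\section{Quasisimple normal subgroups}\label{s:quasi}

Throughout this section, $G$ and $S$ are as in Proposition \ref{p:red}(iii). Thus $T=S/L\cong S^\calB$ is the socle of $G^\calB$, and $L$ is a quotient of $M(T)$. Since $L$ is central in $S$ and regular on $B$, we have
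\begin{equation}\label{e:split}
S_B=L\times S_\beta.
\end{equation}

\begin{lem}\label{l:det}
The prime $r$ divides $n$. If $r=2$, then $S$ has a rational representation of degree $n$ in which some element of $L$ acts as $-1$.
\end{lem}

\begin{proof}
By \eqref{e:split}, $S_B$ has a linear character $\lambda$ of order $r$ with $\lambda(z)\ne1$ for some $z\in L$. The representation of $S$ induced from $\lambda$ has degree $n$, and it is rational if $r=2$. The central element $z$ acts in it as the scalar $\lambda(z)$. As $S$ is perfect, all determinants are $1$, so $\lambda(z)^n=1$.
\end{proof}

The next lemma is the argument of \cite[Lemma 4.12]{HLZ} in a general form.

\begin{lem}\label{l:norm}
If $g\in\Sym(\Omega)$ normalises $S$ and fixes every block, then $g\in L$. In particular, $K=L$.
\end{lem}

\begin{proof}
For $s\in S$ we have $[s,g]\in S_{(\calB)}=Z(S)$. So $s\mapsto[s,g]$ is a homomorphism $S\to Z(S)$, and it is trivial as $S$ is perfect. Thus $\la g,L\ra$ centralises the transitive group $S$, and is semiregular. It fixes $B$, so its order is at most $|B|=|L|$.
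\end{proof}

\begin{prop}\label{p:quasi}
The group $G$ is permutation isomorphic to a group of type {\rm (a)} or {\rm (b)}.
\end{prop}

\begin{proof}
By Lemma \ref{l:det}, $r$ divides both $n$ and $|M(T)|$. Table \ref{tab} leaves the four cases below. In each of them the Sylow $r$-subgroup of $M(T)$ is cyclic, so $|L|=r$.

\smallskip
\noindent\textit{Case 1: $T=\PSL_d(q)$, $n=(q^d-1)/(q-1)$ and $r\mid(d,q-1)$, where $q=p^f$.}
(Compare \cite[Lemma 5.4]{HLZ}.) As $r\ne p$, the group $S$ is a quotient of $\SL_d(q)$. Identify $\calB$ with the set of $1$-spaces of $\bbF_q^d$, say $B=\la v\ra$, and let $P$ be the stabiliser of $\la v\ra$ in $\SL_d(q)$. The group $P_v=q^{d-1}{:}\SL_{d-1}(q)$ is generated by $p$-elements, and $P/P_v\cong\bbF_q^\times$ is cyclic. Hence $P$ has only one normal subgroup of index $r$, namely the stabiliser of the orbit $vC$, where $C$ is the group of scalars of index $r$. By \eqref{e:split}, this subgroup is the preimage of $S_\beta$. We may therefore identify $\Omega$ with the set of $C$-orbits on non-zero vectors, and $S$ with $\SL_d(q)C/C$.

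The group $\Gamma=\GammaL_d(q)/C\leqs\Sym(\Omega)$ has $S$ as a normal subgroup, and $\Gamma^\calB=\PGammaL_d(q)\geqs G^\calB$. So $G\leqs\Gamma$ and $\Gamma/L\cong\PGammaL_d(q)$, by Lemma \ref{l:norm}. Finally, $L$ consists of images of scalars, on which $\Gamma$ acts through powers of the map $z\mapsto z^p$. Since $G$ is transitive on $L^\#$, the order of $p$ modulo $r$ is $r-1$. Also $(d,q)\ne(2,3)$, as $T$ is simple. Thus $G$ is of type (b).

\smallskip
\noindent\textit{Case 2: $T=\PSU_3(q)$, $n=q^3+1$ and $r=3$ divides $q+1$.}
Here $S\cong\SU_3(q)$ is $2$-transitive on $\calB$, and $D=S_{B,B'}$ is cyclic of order $q^2-1$. Both $D_\beta$ and $D_{\beta'}$ have index $3$ in $D$, so they are equal, and the orbits of $D$ on $B\times B'$ are just those of $L$. Hence $S$ has exactly three orbits on ordered pairs of points from different blocks, namely
\[
\Delta_z=(\beta,(\beta')^z)^S\qquad(z\in L).
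\]
Reversal of pairs permutes these three orbitals, so one of them is self-paired. Choose $\beta'$ so that this one is $\Delta_1$, and let $w\in S$ interchange $\beta$ and $\beta'$. Then $wz^{-1}$ maps $((\beta')^z,\beta)$ to $(\beta,(\beta')^{z^{-1}})$, so $\Delta_z$ is paired with $\Delta_{z^{-1}}$. Thus $\Delta_1$ is the only self-paired orbital of the three. As $S\normeq G$, it is $G$-invariant, contrary to Lemma \ref{l:basic}(i).

\smallskip
\noindent\textit{Case 3: $r=3$, and $(T,n)$ is $(A_6,6)$ or $(A_7,15)$.}
Since $G$ is transitive on $L^\#$ and $S$ centralises $L$, the group $G^\calB=G/L$ is larger than $T$. This excludes $A_7$ and gives $G/L=S_6$. So $G=3.S_6$ and $G_\beta\cong G_B/L\cong S_5$, as in (a).

\smallskip
\noindent\textit{Case 4: $r=2$, and $T$ is $A_n$ with $n$ even, $\Sp_6(2)$, $\Ma_{22}$, $\HS$ or $\Ma_{12}$.}
In $2.A_n$ a double transposition of $A_{n-1}$ lifts to elements of order $4$, which contradicts \eqref{e:split}. For the next three groups, the faithful irreducible characters of $S=2.T$ of degree at most $n$ are as follows \cite{Atlas}.
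\[
\begin{array}{c|ccc}
S&2.\Sp_6(2)&2.\Ma_{22}&2.\HS\\ \hline
n&28\text{ or }36&22&176\\
\text{degrees}&8&10,\ 10&56,\ 176,\ 176
\end{array}
\]
The two characters of degree $176$ are not real. So in no case is a sum of these characters rational of degree $n$, contrary to Lemma \ref{l:det}. Hence $T=\Ma_{12}=G^\calB$, so $G=2.\Ma_{12}$ and $G_\beta\cong\Ma_{11}$, as in (a).
\end{proof}

The proof of Theorem \ref{thm:reduction} is now complete.

\section{The proof of Theorem \ref{thm:semi}}\label{s:semi}

To obtain Theorem \ref{thm:semi} as well, the main remaining task is to exclude a regular normal subgroup $\bbZ_{r^2}^k$. The following lemma does this, in place of \cite[Lemmas 5.7--5.12]{HLZ}. The idea of lifting a transvection appears in \cite[Lemma 5.8]{HLZ}, for $r\geqs5$.

\begin{lem}\label{l:homocyclic}
Let $N=\bbZ_{r^2}^k$, written additively, where $r$ is prime and $k\geqs1$, and put $L=rN$. If $H\leqs\Aut(N)$ is transitive on $N\setminus L$, then $H$ is not faithful on $L$.
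\end{lem}

\begin{proof}
Suppose that $H$ is faithful on $L$. Multiplication by $r$ induces an $H$-isomorphism $N/L\to L$, so $H$ is a transitive linear group on $L$. Its order is divisible by $|N\setminus L|$, hence by $|L|$. Let $P$ be a Sylow $r$-subgroup of $H$ and let $g\in Z(P)$ have order $r$. The endomorphisms $u=g-1$ and $\sigma=1+g+\dots+g^{r-1}$ of $N$ commute with $P$ and satisfy $u\sigma=\sigma u=0$.

We claim that $C_N(g)\leqs L$. If not, $P$ fixes a coset $x+L\ne L$ with $x\in C_N(g)$. The stabiliser of this coset in $H$ is transitive on it, and hence so is its Sylow $r$-subgroup $P$. Then $g$ fixes $x+L$ pointwise and centralises $L$, a contradiction. The claim gives $N\sigma\leqs L$, so $L\sigma=r(N\sigma)=0$. If $r=2$, this again says that $g$ centralises $L$.

So $r$ is odd. Since $q^a\nmid|\GammaL_a(q)|$ for $a\leqs2$, Theorem \ref{t:hering} shows that $H$ has a normal subgroup $T=\SL_a(q)$ or $\Sp_a(q)$ with $a\geqs3$. The vectors of $L$ fixed by $P\cap T$ form a $1$-space over $\bbF_q$, and $Z(P\cap T)$ is a group of transvections with this $1$-space as centre. Choosing $g$ in $Z(P)\cap T$, we get
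\[
C_L(P)\leqs Lu<C_L(g).
\]
Let $W=\{x\in N:xu\in L\}$, so that $rW=C_L(g)$. For $x\in W$ we have
\[
x\sigma=\sum_{j=0}^{r-1}\binom{r}{j+1}xu^j=rx+xu^{r-1}\equiv rx\pmod{Lu}.
\]
Thus the $P$-invariant subgroup $W\sigma$ of $L$ is non-zero, and there is $x\in W$ with $0\ne x\sigma\in C_L(P)\leqs Lu$. The congruence gives $rx\in Lu=r(Nu)$, so $x\in Nu+L$. But $\sigma$ annihilates both $Nu$ and $L$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:semi}]
The orbits of a minimal normal subgroup form a non-trivial block system $\calB$. Its kernel $K$ is semiregular, so $K^B$ is a regular normal subgroup of the $2$-transitive group $G_B^B$. Hence Hypothesis \ref{hypo} holds with $K=L$ and $K_{(B)}=1$. By Propositions \ref{p:red} and \ref{p:quasi}, we may assume that the socle $N/L$ of $G^\calB$ is elementary abelian and that $N$ is regular. Then $H$ is faithful on $N/L$, and its orbits on $N$ are $\{1\}$, $L^\#$ and $N\setminus L$. So the only characteristic subgroups that $N$ can have are $1$, $L$ and $N$.

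Suppose that $C_G(L)=L$. Then $N/L$ acts faithfully on $L$. By Clifford's theorem, $L$ is a direct sum of homogeneous components for $N/L$. Their union is $G$-invariant, so there is only one. Hence the abelian group $N/L$ is cyclic of order $n<m$. This gives $|H|\leqs n-1<|L^\#|$, which is impossible.

Thus $C_G(L)/L$ contains the socle $N/L$. So $N$ is nilpotent, and it is an $r$-group because its Sylow subgroups are characteristic. If $N$ is non-abelian, then $N'=Z(N)=\Phi(N)=L$. If $N$ is abelian but not elementary abelian, then the $r$th power map has image and kernel $L$. In that case $N\cong\bbZ_{r^2}^k$ and $H$ is faithful on $L\cong N/L$, contrary to Lemma \ref{l:homocyclic}. Hence $N$ is special, and $G$ is of type (c).
\end{proof}

\section{Concluding remarks}

Lemma \ref{l:L}(ii) uses no classification result, and it shows that the self-centralising subgroup required in class (D) is present in class (C) too.

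The action of $\GL_3(2)$ on $8$ points, which survives in Lemma \ref{l:both}, does occur in a group of rank $3$. One of the groups $2^4{:}\GL_3(2)$ of \cite[Example 6.3]{HLZ} has two blocks of size $8$, with $K_{(B)}=1$ and with $K_\beta\cong\GL_3(2)$ acting $2$-transitively on $B'$. There $C_G(L)=2^4$ is regular, and the group lies in class (B).

Neither theorem asserts that every group of type (b) has rank $3$. The precise conditions for this are given in \cite[Proposition 4.11]{HLZ}, and the groups of type (c) are determined in \cite{LYZ}.

\end{document}
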